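\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Normalized solutions to fractional sublinear equations:\\
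optimal mass threshold, multiplicity, and arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(-\Delta)^s u+\mu u=g(u)$ in $\R^N$, $s\in(0,1]$, with prescribed mass
$\int u^2=m$ and a continuous nonlinearity $g$ which may be strongly sublinear at the origin.
For $L^2$-subcritical $g$, Gallo and Schino found one radial minimizer and left multiplicity open.
Under weaker hypotheses we obtain global minimizers in every dimension, and under theirs our mass
threshold is optimal. For odd $g$ and $N\ge2$ we find at least $c\,m^{1/N}$ solutions when $m$ is large,
and infinitely many for every $m>0$ when $g(t)/t\to-\infty$ as $t\to0$.
In the latter case, if $N\geq4$, there are infinitely many solutions of every mass
\emph{with no assumption on $g$ at infinity}. All these solutions are bounded and satisfy the
Poho\v{z}aev identity.
\end{abstract}

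\tableofcontents

\section{Introduction}

Given $m>0$, we look for pairs $(\mu,u)\in\R\times H^s(\R^N)$ such that
\begin{equation}\label{P}
(-\Delta)^s u+\mu u=g(u)\quad\text{in }\R^N,\qquad \int_{\R^N}u^2=m,
\end{equation}
where $s\in(0,1]$ and $N\ge1$. Our model nonlinearities behave near the origin like $t\log t^2$,
like $-|t|^{r-1}t$ with $0<r<1$, or like $\sgn(t)/\log|t|$. For them the energy
\[
K(u):=\frac12[u]^2-\int_{\R^N}G(u),\qquad [u]:=|(-\Delta)^{s/2}u|_2,\quad G(t):=\int_0^tg,
\]
is not finite on all of $H^s=H^s(\R^N)$, so classical critical point theory does not apply. We write
\[
p:=2+\frac{4s}N,\qquad \mc S_m:=\{u\in H^s\mid |u|_2^2=m\},\qquad \kappa^m:=\inf_{\mc S_m}K .
\]
Thus $p$ is the $L^2$-critical exponent. No symmetry is imposed in the definition of $\kappa^m$.

\subsection{Some literature}

If $g(t)=o(t)$ at the origin and $g$ is $L^2$-subcritical, then $K$ is smooth and much is known.
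For $s=1$, minimizers and their mass threshold are studied in \cite{Sh,JL22}, and multiple solutions
in \cite{HT,JL19}. For fractional operators see \cite{CGT21}, and also \cite{BiSc}.

In the sublinear regime with $s=1$, Shuai and Yang \cite{SY} treat a logarithm plus a power which is at
most Sobolev critical. Zhang and Zhang \cite{ZZ} find minimizers, and determine the sign of their energy,
when $g(t)/t$ is increasing. For general $g$, Mederski and Schino \cite{MS} obtain minimizers and
compactness of minimizing sequences for large masses, by approximation. They also find infinitely many
solutions when the singular part of $g$ is controlled by a convex $N$-function satisfying the $\Delta_2$ and
$\nabla_2$ conditions, so that $K$ is smooth on an Orlicz--Sobolev space; \cite{DJP} extends this to
$(2,q)$-Laplacians. Such a structure excludes, for instance, $\sgn(t)/\log|t|$, and it is pointed out in
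\cite{MS} that the convergence of non-minimal approximate solutions is unclear.

The closest work is that of Gallo and Schino \cite{GS}. They take $N\ge2$, $s\in(0,1)$ (or $N\geq 3$, $s=1$) and assume
\begin{itemize}
\item[(g0)] $g$ is continuous and $g(0)=0$;
\item[(g1)] $\limsup_{t\to0}g(t)/t\le0$;
\item[(g2)] $|g(t)|=O(|t|^{(N+2s)/(N-2s)})$ as $|t|\to\infty$;
\item[(g3)] $\limsup_{|t|\to\infty}g(t)t/|t|^p\le0$;
\item[(g4)] $G$ is positive somewhere.
\end{itemize}
Their main result \cite[Theorem 1.1]{GS} gives $m_0\geq0$ such that, for $m>m_0$, the energy has a negative
minimum on the radial functions of $\mc S_m$. The minimizer solves \eqref{P} with $\mu>0$, satisfies the
Nehari and Poho\v{z}aev identities, and has the radial version of the minimality properties in
Proposition \ref{p-qual}(i) below. If $g(t)/t\to-\infty$ at the origin, a radial minimizer exists for all
$m>0$ \cite[Theorem 1.3]{GS}. Multiplicity is left open in \cite[Remark 1.4]{GS}, because distinct solutions
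of the approximating problems might have the same limit. For fixed $\mu$, Ikoma \cite{Ik} obtained
infinitely many solutions for general sublinear $g$.

Beyond $L^2$-critical growth, infinitely many solutions of every mass have recently been found for some
problems on bounded domains and graphs with Sobolev-subcritical nonlinearities \cite{GW,So}.
We know of no such result for \eqref{P} with a general sublinear $g$.

\subsection{Existence results}

We drop (g2), and we replace (g1) and (g4) by the single condition
\begin{itemize}
\item[(G)] $\displaystyle \sigma:=\limsup_{t\to0}\frac{2G(t)}{t^2}\ <\ \overline\mu:=\sup_{t\ne0}\frac{2G(t)}{t^2}$.
\end{itemize}
Under (g1) and (g4) one has $\sigma\le0<\overline\mu$. Condition (G) is automatic if $\sigma=-\infty$.
Some statements use, in addition, the following weak form of (g1):
\begin{itemize}
\item[(g1$'$)] $\limsup_{t\to0}g(t)/t<+\infty$.
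\end{itemize}

\begin{Definition}
A \emph{Poho\v{z}aev solution} of \eqref{P} is a pair $(\mu,u)\in\R\times(\mc S_m\cap L^\infty)$ with
$G(u)\in L^1$, which satisfies the equation against all test functions in $H^s\cap L^1$, and such that
\begin{equation}\label{Poh}
\frac{N-2s}{2N}[u]^2+\frac\mu2|u|_2^2=\int G(u),\qquad\text{equivalently}\qquad
K(u)+\frac\mu2|u|_2^2=\frac sN[u]^2 .
\end{equation}
\end{Definition}

Such a pair satisfies $\mu>-2K(u)/m$. Under (g1$'$) it also satisfies the Nehari identity
(Lemma \ref{l-nehari}). Let
\[
m_*:=\inf\{m>0\mid \kappa^m<-\sigma m/2\}.
\]

\begin{Theorem}[Minimizers and optimal threshold]\label{t-min}
Let $N\ge1$ and assume {\rm(g0), (g3), (G)}. Then $m_*<\infty$, and $m_*=0$ if $\sigma=-\infty$. Moreover:
\begin{enumerate}[(i)]
\item for every $m>m_*$, $\kappa^m$ is attained at some $u$ such that $u$ or $-u$ is Schwarz symmetric;
\item every minimizer has constant sign and is, for a suitable $\mu$, a Poho\v{z}aev solution;
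\item if {\rm(g1$'$)} holds, then for $m<m_*$ we have $\kappa^m=-\sigma m/2$ and there is no minimizer,
while for $m>m_*$ all minimizing sequences are relatively compact in $H^s$ up to translations.
\end{enumerate}
\end{Theorem}

The second theorem settles the multiplicity question of \cite{GS}. It holds in every \emph{compact symmetry
class} $X\subset H^s$ (Definition \ref{d-class}). The radial functions form such a class for $N\ge2$.
For each $N\ge4$ there is one whose nonzero elements are all nonradial and sign-changing.

\begin{Theorem}[Multiplicity]\label{t-mult}
Let $N\ge2$, let $g$ be odd and satisfy {\rm(g0), (g3), (G)}, and let $X$ be a compact symmetry class.
If $(N,s)=(2,1)$, assume also {\rm(g1$'$)}.
\begin{enumerate}[(i)]
\item For each $\nu\in(\sigma,\overline\mu)$ there is $C>0$ such that, for all $k\ge1$ and $m\ge Ck^N$,
problem \eqref{P} has $k$ distinct pairs $(\mu_j,\pm u_j)\in\R\times X$ of Poho\v{z}aev solutions, with
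$K(u_j)<-\nu m/2$ and $\mu_j>\nu$.
\item If $\sigma=-\infty$, then for every $m>0$ there are Poho\v{z}aev solutions
$(\mu_j,u_j)\in\R\times X$ with $K(u_j)\to+\infty$ and $\mu_j\to-\infty$.
\end{enumerate}
\end{Theorem}

In the strongly sublinear case, (g3) can be removed as well.

\begin{Theorem}[Arbitrary growth]\label{t-arb}
Assume only {\rm(g0), (g1$'$)} and $\sigma=-\infty$. The last two hold if $g(t)/t\to-\infty$ as $t\to0$.
\begin{enumerate}[(i)]
\item If $N\ge4$ and $g$ is odd near $0$, then for every $m>0$ there are nonradial, sign-changing
Poho\v{z}aev solutions $(\mu_j,u_j)$ with $|u_j|_\infty\to0$, $K(u_j)\to+\infty$ and $\mu_j\to-\infty$.
\item For every $N\ge1$ and all small $m$ there is a Poho\v{z}aev solution of constant sign.
If $N\ge2$, $g$ is odd near $0$ and $k\geq1$, then for all small $m$ there are $k$ pairs of radial ones.
\end{enumerate}
\end{Theorem}

\begin{Remark}
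\begin{itemize}
\item Under (g0)--(g4) we have $\kappa^m<0\le-\sigma m/2$ for $m>m_0$, so $m_*\le m_0$. Hence
Theorem \ref{t-min} and Proposition \ref{p-qual} contain Theorems 1.1 and 1.3 of \cite{GS}.
There, minimality on the whole of $\mc S_m$ is obtained when $g$ is odd or vanishes on a half-line, and
(g2) is removed only at the price of minimality. A threshold below $m_0$ is given in
\cite[Theorem 7.2]{GS} when $\limsup_{t\to0}g(t)/t<0$, without a converse.
\item To our knowledge, Theorems \ref{t-mult} and \ref{t-arb} are new also for $s=1$.
\item We do not treat $m=m_*$, nor Theorem \ref{t-arb}(i) for $N=2,3$. We do not claim that every weak
solution satisfies \eqref{Poh}.
\end{itemize}
\end{Remark}

There are three difficulties. The first is compactness, for which we need \eqref{Poh} for a weak limit of
approximate solutions, although the identity is not known for general weak solutions. We approximate $g$ by
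Lipschitz functions, so that the approximate solutions are stationary under all compactly supported
deformations of $\R^N$. This local property passes to weak limits and implies \eqref{Poh}.

The second is the possible collapse of solutions. If two minimax levels merge in the limit, we raise the
functional slightly near an arbitrary hyperplane. This moves a minimax level, and so forces a critical point
close to the hyperplane. In the limit, the solutions at that level meet every hyperplane of a dense family, so there
are infinitely many. Locating critical points by perturbing a minimax value is in the spirit of
Irie, Marques and Neves \cite{IMN}.

The third is to make $|u|_\infty$ small while the mass stays fixed. We bound $|u|_\infty$ in terms of a
Faber--Krahn constant of the symmetry class, and then find classes where this constant is arbitrarily large.
On bounded domains, symmetries with many nodal regions were used to reach large masses by Pierotti and
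Verzini \cite{PV}.

\subsection{Qualitative results and examples}

Put $J_\nu(u):=K(u)+\frac\nu2|u|_2^2$. Let $\mc P$ be the set of pairs in $\R\times(H^s\setminus\{0\})$
satisfying \eqref{Poh}, and let $a(\nu):=\inf\{J_\nu(v)\mid(\nu,v)\in\mc P\}$.

\begin{Proposition}[Minimality and signs]\label{p-qual}
Assume {\rm(g0), (g3), (G)}. For $m>m_*$ let $u$ be a minimizer, with multiplier $\mu$.
\begin{enumerate}[(i)]
\item If $\kappa^m<0$, then $\mu>0$ and $u$ minimizes $K$ on $\{|v|_2^2\le m\}$. If $N>2s$, then
\[
\kappa^m=\min_{(\nu,v)\in\mc P}\Big(J_\nu(v)-\frac\nu2m\Big)=\min_{\nu\in\R}\Big(a(\nu)-\frac\nu2m\Big)
=a(\mu)-\frac\mu2m .
\]
If $u$ is radial, the same holds with $\mc P$ and $a$ restricted to radial functions.
\item If $\sigma=-\infty$, then $m\mapsto-2\kappa^m/m$ is an increasing homeomorphism of $(0,\infty)$
onto $(-\infty,\overline\mu)$. Thus $\kappa^m$ is positive for small $m$, and it changes sign exactly once if
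{\rm(g4)} holds and never otherwise. If moreover $N>2s$ or {\rm(g1$'$)} holds, then $\mu\to-\infty$ as $m\to0$.
\end{enumerate}
\end{Proposition}

The theorems apply directly to the usual models.

\begin{Corollary}[Logarithms and low powers]
Let $\beta\in\R$, $q>1$ and $g(t)=g_0(t)+\beta|t|^{q-1}t$, where $g_0(t)$ is $t\log t^2$, or $-|t|^{r-1}t$ with
$0<r<1$, or $-\sgn(t)/\log(2+1/|t|)$. Let $m>0$ be arbitrary.
If $N\ge4$, then \eqref{P} has infinitely many Poho\v{z}aev solutions.
If $\beta\le0$ or $q<1+4s/N$, then $\kappa^m$ is attained for all $N\geq1$, and there are infinitely many radial
Poho\v{z}aev solutions for all $N\ge2$.
\end{Corollary}

Theorems \ref{t-min}(i) and \ref{t-mult}(ii) (the latter for $N>2s$) also cover, for every mass,
$G(t)=-|t|^{3/2}(2+\sin|t|^{-1/4})-t^2e^{t^2}$, for which (g1), (g2) and (g4) all fail.

\paragraph{Outline of the paper.} Section \ref{s-pre} collects the tools. Section \ref{s-min} proves
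Theorem \ref{t-min} and Proposition \ref{p-qual}. The approximating problems are studied in
Section \ref{s-pert}, and Theorem \ref{t-mult} is proved in Section \ref{s-lim}. Section \ref{s-arb} proves
Theorem \ref{t-arb}.

\paragraph{Notations.} Integrals are over $\R^N$ unless otherwise stated, $|\cdot|_q$ is the $L^q$ norm,
$B_R$ is the ball of radius $R$ about $0$, and $t^\pm=\max\{\pm t,0\}$. The bilinear form associated with
$[\,\cdot\,]^2$ is $\langle\cdot,\cdot\rangle$. Schwarz symmetric means nonnegative, radial and radially nonincreasing.

\section{Preliminaries}\label{s-pre}

We have $[u]^2=\int\en(u)$, where $\en(u)=|\nabla u|^2$ if $s=1$, and
\[
\en(u)(x)=\frac{C_{N,s}}2\int\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dy\qquad\text{if }s<1 .
\]
It follows that $[u]^2\ge[u^+]^2+[u^-]^2$, and that $[T(u)]^2\le\langle u,T(u)\rangle$ if $T$ is
nondecreasing and $1$-Lipschitz with $T(0)=0$. For $v\in H^s$ and $\zeta\in C_c^\infty$ with $0\le\zeta\le1$,
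expanding the products gives
\begin{equation}\label{cut}
\langle v,\zeta v\rangle=\int\zeta\,\en(v)+\frac12\int v^2(-\Delta)^s\zeta,\qquad
[(1-\zeta)v]\le[v]+\Big(\int v^2\en(\zeta)\Big)^{1/2}.
\end{equation}

We use the following standard facts. The space $H^s$ embeds compactly in $L^2_{\rm loc}$ and $L^p_{\rm loc}$, and
\begin{equation}\label{GN}
|u|_p^p\le C_{\rm GN}[u]^2|u|_2^{4s/N}.
\end{equation}
If $(u_n)$ is bounded in $H^s$ and $\sup_x\int_{x+B_1}u_n^2\to0$, then $|u_n|_p\to0$. This is Lions' lemma
\cite{Li}, and it follows by summing the local form of \eqref{GN} over unit cubes. Schwarz rearrangement does
not increase $[u]$ \cite{AL}. Since $(-\Delta)^s\zeta$ and $\en(\zeta)$ are bounded and vanish at infinity,
the integrals containing $v^2$ in \eqref{cut} tend to $0$ along any sequence $v_n\wto0$.

\subsection{The shifted energy}

Assume (g0) and (g3), and let $\nu>\sigma$ be real. Shifting $g$ by a linear term, as in \cite[Section 7]{GS}, set
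\[
G_\nu(t):=G(t)-\frac\nu2t^2,\qquad H_\nu(t):=\max_{|\tau|\le|t|}G_\nu(\tau)\ge0 .
\]
The function $H_\nu$ is continuous, vanishes near $0$, and is $o(|t|^p)$ at infinity. Hence, for every $\eps>0$,
\begin{equation}\label{H}
H_\nu(t)\le C|t|^p,\qquad H_\nu(t)\le C_\eps t^2+\eps|t|^p .
\end{equation}
By \eqref{GN},
\begin{equation}\label{coer}
J_\nu(u)\ge\underline J_\nu(u):=\frac12[u]^2-\int H_\nu(u)\ge\frac14[u]^2-C_{m,\nu}\qquad\text{if }|u|_2^2\le m .
\end{equation}
In particular $\kappa^m$ is finite. If $0<|u|_2^2\le m$, let $u^{(m)}:=u(\cdot/t)\in\mc S_m$, where
$t^N=m/|u|_2^2$. For every $\nu\in\R$ we have
$J_\nu(u^{(m)})=t^N\big(J_\nu(u)-\frac12(1-t^{-2s})[u]^2\big)$. Therefore
\begin{equation}\label{dil}
\frac{J_\nu(u^{(m)})}m\le\frac{J_\nu(u)}{|u|_2^2},\qquad\text{strictly if }|u|_2^2<m\text{ and }K(u)<\infty .
\end{equation}
So $\kappa^m/m$ is nonincreasing, and $\kappa^m<-\sigma m/2$ for all $m>m_*$.

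\subsection{Symmetry classes}

\begin{Definition}\label{d-class}
Let $\Gamma\subset O(N)$ be a closed subgroup with fixed subspace $W$, such that every point outside $W$ has an
infinite orbit. Let $Q\ne0$ be a homogeneous polynomial with $Q\circ\gamma=\chi(\gamma)Q$,
$\chi(\gamma)\in\{\pm1\}$, for all $\gamma\in\Gamma$. We call
\[
X:=\{u\in H^s\mid u\circ\gamma=\chi(\gamma)u\ \text{ for all }\gamma\in\Gamma\}
\]
a \emph{symmetry class}. It is \emph{compact} if $W=\{0\}$.
\end{Definition}

A class is preserved by dilations, translations along $W$, radial cut-offs and odd truncations. It contains $Q\zeta$
for every radial $\zeta\in C_c^\infty$. The average $\Pi\varphi:=\int_\Gamma\chi(\gamma)\,\varphi\circ\gamma\,d\gamma$
projects $H^s$ onto $X$, so $X\cap C_c^\infty$ is dense in $X$.

With $Q=1$, the trivial group gives $H^s$, and $O(N)$ gives the radial class when $N\ge2$.
For $N=4$ or $N\ge6$, take the group generated by $O(2)\times O(2)\times O(N-4)$ and the exchange of the two
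planes, with $Q=x_1^2+x_2^2-x_3^2-x_4^2$ \cite{BW}. For $N=5$, identify $\R^5$ with the traceless symmetric
$3\times3$ matrices and take $\Gamma=\{x\mapsto\pm RxR^{T}\mid R\in SO(3)\}$, $Q=\det$; see \cite{JiLuo}, and
\cite{BS} for an earlier group-theoretic approach to this dimension. Here the $SO(3)$-orbits are connected and
only $0$ is fixed. The last two classes are compact, and their nonzero elements are nonradial and change sign.

\begin{Lemma}\label{l-lions}
Let $(u_n)$ be bounded in a symmetry class $X$, with $|u_n|_p\not\to0$. Then, along a subsequence,
$u_n(\cdot+y_n)\wto u\ne0$ for some $y_n\in W$. In particular, a compact class embeds compactly in $L^p$.
\end{Lemma}

\begin{proof}
Along a subsequence, $\int_{x_n+B_1}u_n^2\ge c>0$ for some $x_n=y_n+z_n$ with $y_n\in W$, $z_n\perp W$.
It suffices to show that $(z_n)$ is bounded. Otherwise we may assume $|z_n|\to\infty$ and $z_n/|z_n|\to z\notin W$.
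Given $k$, choose $\gamma_1,\dots,\gamma_k\in\Gamma$ with the $\gamma_iz$ distinct. The balls $\gamma_ix_n+B_1$
are eventually disjoint, so $kc\le\sup_n|u_n|_2^2$. This is false for large $k$.
\end{proof}

The \emph{Faber--Krahn constant} of $X$ is
\[
\mc F(X):=\inf_{v\in X\setminus\{0\}}\frac{[v]^2\,|\{v\ne0\}|^{2s/N}}{|v|_2^2}.
\]
The quotient is dilation invariant. The constant is finite, and it is positive by \eqref{GN} and H\"older's inequality.

\subsection{A priori estimates}

\begin{Lemma}\label{l-inf}
Let $X$ be a symmetry class and $u\in X$. Let $h$ be a function such that $h\varphi\in L^1$ and
$\langle u,\varphi\rangle=\int h\varphi$ for all $\varphi\in H^s\cap L^1$. Let $\Lambda>0$.
\begin{enumerate}[(i)]
\item If $hu\le\Lambda|u|^p$ on $\{|u|\ge1\}$ and $|u|_p\le\Lambda$, then $|u|_\infty\le C(N,s,\Lambda)$.
\item If $hu\le\Lambda u^2$, then $|u|_\infty^{4s/N}\le C(N,s)\,\Lambda\,|u|_2^{4s/N}/\mc F(X)$.
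\end{enumerate}
\end{Lemma}

\begin{proof}
We use De Giorgi's iteration. Let $\alpha=2s/N$, $L>0$, $k_j=L(2-2^{-j})$,
$w_j=(|u|-k_j)^+\sgn u\in X\cap L^1$, and $E_j=\{|u|>k_{j+1}\}$. On $E_j$ we have $|w_j|\ge2^{-j-1}L$ and
$|u|\le2^{j+3}|w_j|$. Moreover
\[
[w_{j+1}]^2\le\langle u,w_{j+1}\rangle\le\int_{E_j}(hu)^+ .
\]
In case (i) take $L\ge1$ and $y_j=|w_j|_p^p$. Then $[w_{j+1}]^2\le\Lambda2^{(j+3)p}y_j$ and
$|w_{j+1}|_2^2\le(2^{j+1}/L)^{p-2}y_j$, and we apply \eqref{GN}.
In case (ii) take $y_j=|w_j|_2^2$. Then $[w_{j+1}]^2\le\Lambda4^{j+3}y_j$ and $|E_j|\le4^{j+1}L^{-2}y_j$, and we
apply the definition of $\mc F(X)$. In both cases
\[
y_{j+1}\le D\,C^jy_j^{1+\alpha},\qquad C=C(N,s)>1,
\]
with $D=C\Lambda L^{-(p-2)\alpha}$ in (i) and $D=C\Lambda L^{-2\alpha}/\mc F(X)$ in (ii).
If $Dy_0^\alpha\le C^{-1/\alpha}$, induction gives $y_j\le C^{-j/\alpha}y_0$, and so $|u|\le2L$.
Since $y_0\le|u|_p^p$ in (i) and $y_0\le|u|_2^2$ in (ii), both claims follow by choosing $L$.
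\end{proof}

\begin{Lemma}\label{l-nehari}
Assume {\rm(g0)}, and let $(\mu,u)$ be a Poho\v{z}aev solution of mass $m\le\overline m$.
\begin{enumerate}[(i)]
\item Under {\rm(g1$'$)}, $g(u)u\in L^1$ and $[u]^2+\mu m=\int g(u)u$.
\item Under {\rm(g3)} and {\rm(G)}, if $N>2s$ or {\rm(g1$'$)} holds, then $K(u)\le C(1+\mu^-)m$, where
$C=C(N,s,g,\overline m)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Test with $(|u|-1/k)^+\sgn u\in H^s\cap L^1$, which converges weakly to $u$. Since $(g(u)u)^+\le Cu^2$,
monotone convergence for the positive and negative parts gives the claim.

(ii) We have $G(t)\le C_\eps t^2+\eps|t|^p$, and under (g1$'$) the same bound holds for $g(t)t$. Insert this and
\eqref{GN} in \eqref{Poh} if $N>2s$, and in (i) otherwise. For small $\eps$ we get $[u]^2\le C(1+\mu^-)m$.
Finally, $K(u)=\frac sN[u]^2-\frac\mu2m$.
\end{proof}

\section{$L^2$-minima}\label{s-min}

In this section we assume (g0), (g3) and (G).

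\subsection{Minima are Poho\v{z}aev solutions}

Suppose that $u\in\mc S_m$ has finite energy and changes sign. By \eqref{dil},
\begin{equation}\label{sign}
K(u)\ge K(u^+)+K(-u^-)>\frac{|u^+|_2^2}mK\big((u^+)^{(m)}\big)+\frac{|u^-|_2^2}mK\big((-u^-)^{(m)}\big).
\end{equation}
So some function of constant sign in $\mc S_m$ has strictly lower energy (compare \cite{JL22}).

\begin{Proposition}\label{p-EL}
Let $u$ minimize $K$ on $\mc S_m\cap X$. Suppose that either $X=H^s$, or $X$ is any symmetry class and $g$ is odd and
bounded. Then $(\mu,u)$ is a Poho\v{z}aev solution for some $\mu$.
\end{Proposition}

\begin{proof}
Since $K(u)$ is finite, $G(u)\in L^1$. Define $\mu$ by \eqref{Poh}. Let $\varphi\in X\cap L^1$ be such that
$g(u+\tau\varphi)$ is bounded on $\{\varphi\ne0\}$, uniformly for $|\tau|\le1$. Then $\int G(u+\tau\varphi)$ is
differentiable in $\tau$. As in \cite[Proposition 4.2]{GS}, set $t(\tau)^N=m/|u+\tau\varphi|_2^2$. The function
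\[
\tau\mapsto\frac12t(\tau)^{N-2s}[u+\tau\varphi]^2-t(\tau)^N\int G(u+\tau\varphi)
\]
has a minimum at $0$, and $Nt'(0)=-\frac2m\int u\varphi$. Hence
\begin{equation}\label{weak}
\langle u,\varphi\rangle+\mu\int u\varphi=\int g(u)\varphi .
\end{equation}
If $g$ is odd and bounded, this holds for all $\varphi\in X\cap L^1$. It extends to $H^s\cap L^1$, because no term
changes when $\varphi$ is replaced by $\Pi\varphi$.

If $X=H^s$, then $u$ has constant sign by \eqref{sign}, say $u\ge0$. Given $0\le\varphi\in H^s\cap L^1$, let
$\varphi_k=(\min\{\varphi,k\}-u/k)^+$. It is bounded and vanishes where $u>k^2$, so \eqref{weak} holds for
$\varphi_k$. Also $\varphi_k\uparrow\varphi$ and $[\varphi_k]\le[\varphi]+[u]/k$, so $\varphi_k\wto\varphi$.
By (g3), $g(u)^+\varphi\le C(1+u^{p-1})\varphi\in L^1$. Monotone convergence now gives $g(u)\varphi\in L^1$ and
\eqref{weak} for $\varphi$. By linearity the sign condition on $\varphi$ can be dropped.

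In both cases $u\in L^\infty$ by Lemma \ref{l-inf}(i).
\end{proof}

\subsection{Compactness of minimizing sequences}

\begin{Proposition}\label{p-cc}
Assume also {\rm(g1$'$)}. Let $X$ be a symmetry class with $\inf_{\mc S_m\cap X}K<-\sigma m/2$. Then every minimizing
sequence has a subsequence which, after translations along $W$, converges in $H^s$ to a minimizer.
\end{Proposition}

\begin{proof}
Choose $\nu>\sigma$ with $c:=\inf_{\mc S_m\cap X}J_\nu<0$. By \eqref{dil},
\begin{equation}\label{lin}
J_\nu(w)\ge\frac cm|w|_2^2\quad\text{for }w\in X,\ |w|_2^2\le m,\qquad\text{strictly if }0<|w|_2^2<m .
\end{equation}
A minimizing sequence $(u_n)$ is bounded by \eqref{coer}, and $|u_n|_p\not\to0$ by \eqref{H} since $c<0$.
By Lemma \ref{l-lions} we may assume that $u_n\wto u\ne0$ and $u_n\to u$ a.e.

Let $\zeta\in C_c^\infty(B_2)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
$\eta=1-\zeta(\cdot/R)$ and $\Omega=B_{2R}\setminus B_R$. Applying \eqref{cut} to $u_n-u\wto0$ we get
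\[
\liminf_n\big([u_n]^2-[\eta u_n]^2\big)\ge[u]^2-[\eta u]^2 .
\]
By (g1$'$) and (g3), $G_\nu(t)-G_\nu(\theta t)\le C(t^2+|t|^p)$ for $\theta\in[0,1]$. Hence
\[
\int G_\nu(u_n)\le\int G_\nu(\eta u_n)+\int_{B_R}G_\nu(u_n)+C\int_\Omega(u_n^2+|u_n|^p).
\]
Use \eqref{lin} for $\eta u_n$, and Fatou's lemma for $C|u_n|^p-G_\nu(u_n)\geq0$ on $B_R$. This gives
\[
c\ge\frac cm\Big(m-\int(1-\eta^2)u^2\Big)+\frac{[u]^2-[\eta u]^2}2-\int_{B_R}G_\nu(u)-C\int_\Omega(u^2+|u|^p).
\]
As $R\to\infty$ we have $[\eta u]\to0$, by \eqref{cut} and the density of $C_c^\infty$. Thus
$J_\nu(u)\le\frac cm|u|_2^2$, and \eqref{lin} forces $u\in\mc S_m$ and $J_\nu(u)=c$. Then $u_n\to u$ in $L^2$ and $L^p$.
Fatou's lemma gives $\limsup_n\frac12[u_n]^2\le c+\int G_\nu(u)=\frac12[u]^2$, so the convergence is strong.
\end{proof}

\subsection{The mass threshold}

\begin{proof}[Proof of Theorem \ref{t-min}]
Let $\zeta\in C_c^\infty(B_{1+\delta})$, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $t\ne0$, test with
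$t\zeta(\cdot/R)$, where $t^2R^N|\zeta|_2^2=m$:
\begin{equation}\label{plateau}
|\zeta|_2^2\,\frac{\kappa^m}m\le\frac{[\zeta]^2}{2R^{2s}}-\frac{G(t)}{t^2}|B_1|
+\max_{0\le\theta\le1}\frac{G(\theta t)^-}{t^2}\,|B_{1+\delta}\setminus B_1| .
\end{equation}
Fix $t$, let $m\to\infty$, and then let $\delta\to0$. Since also $\kappa^m\ge-\overline\mu m/2$, we get
\begin{equation}\label{large}
-2\kappa^m/m\to\overline\mu\qquad\text{as }m\to\infty .
\end{equation}
So $m_*<\infty$ by (G). If $\sigma=-\infty$, then $m_*=0$ by definition.

(i) Choose $\nu>\sigma$ with $c:=\kappa^m+\nu m/2<0$. By \eqref{sign} and rearrangement there is a minimizing sequence
such that all the $u_n$, or all the $-u_n$, are Schwarz symmetric. It is bounded in $H^s$, and
$|u_n(x)|\le C|x|^{-N/2}$. So a subsequence converges to some $u$ weakly, a.e., and in $L^p$. By \eqref{H} and
Fatou's lemma, $J_\nu(u)\le c<0$. Thus $u\ne0$, and \eqref{dil} excludes $|u|_2^2<m$.

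(ii) This is \eqref{sign} together with Proposition \ref{p-EL}.

(iii) Compactness is Proposition \ref{p-cc}. Suppose $m_*>0$, so that $\sigma\in\R$. Take $t_n\to0$ with
$2G(t_n)/t_n^2\to\sigma$. By (g1$'$), $G(\theta t_n)\ge G(t_n)-Ct_n^2\ge-C't_n^2$ for $\theta\in[0,1]$.
Put $t=t_n$ in \eqref{plateau} with $m$ fixed, let $n\to\infty$, and then let $\delta\to0$. We obtain
$\kappa^m\le-\sigma m/2$. Hence $\kappa^m/m=-\sigma/2$ on $(0,m_*)$. By \eqref{dil}, a minimizer of mass $m<m_*$
would give $\kappa^{m'}/m'<\kappa^m/m$ for $m'\in(m,m_*)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-qual}]
(i) The first assertion follows from \eqref{Poh} and \eqref{dil}. The second is the scaling argument of \cite{GS}.
If $(\nu,v)\in\mc P$, then $J_\nu(v(\cdot/t))=\big(\frac12t^{N-2s}-\frac{N-2s}{2N}t^N\big)[v]^2$ is largest at $t=1$.
Choosing $t$ with $v(\cdot/t)\in\mc S_m$ gives $J_\nu(v)-\nu m/2\ge\kappa^m$. Equality holds at $(\mu,u)\in\mc P$.

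(ii) The quantity $\kappa^m/m=\inf_{v\in\mc S_1}\big(\frac12m^{-2s/N}[v]^2-\int G(v)\big)$ is a finite concave function
of $m^{-2s/N}$, hence continuous. It is strictly decreasing in $m$ by \eqref{dil}, since it is attained.
For each $\nu\in\R$, \eqref{H} and \eqref{GN} give $J_\nu\ge0$ on $\mc S_m$ when $m$ is small. So
$\kappa^m/m\to+\infty$ as $m\to0$. We conclude by \eqref{large} and Lemma \ref{l-nehari}(ii).
\end{proof}

\section{The Lipschitz (perturbed) problem}\label{s-pert}

In this section and the next, the hypotheses of Theorem \ref{t-mult} hold. Fix $m>0$ and $\nu>\sigma$, and write
\[
\mc M:=\mc S_m\cap X,\qquad f(t):=g(t)-\nu t,\qquad F:=G_\nu .
\]
Let $f_n$ be the odd function defined for $t\ge0$ by
\[
f_n(t):=n\int_{t-2/n}^{t-1/n}f(\tau)\mathbf 1_{[0,n]}(\tau)\,d\tau ,
\]
and let $F_n(t):=\int_0^tf_n$. Then $f_n$ is Lipschitz with compact support in $\R\setminus\{0\}$, and $f_n\to f$
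locally uniformly. For $t\ge0$ we have $f_n(t)\le\max_{[0,t]}f$ and
$F_n(t)=n\int_{t-2/n}^{t-1/n}F(\min\{\tau^+,n\})\,d\tau$. So, with $C$ independent of $n$,
\begin{equation}\label{unif}
F_n\le H_\nu,\qquad f_n(t)t\le C(|t|+|t|^p),\qquad\text{and}\quad f_n(t)t\le C(t^2+|t|^p)\ \text{ under (g1$'$)}.
\end{equation}
The functional
\[
\Phi_n(u):=\frac12[u]^2-\int F_n(u)\ \ge\ \underline J_\nu(u)
\]
is even and has a Lipschitz gradient on $H^s$. We shall need its Euler--Lagrange equation with a forcing term:
\begin{equation}\label{Pn}
(-\Delta)^su+\lambda u=f_n(u)+\beta\phi,\qquad \lambda,\beta\in\R,\quad \phi\in X\cap C_c^\infty .
\end{equation}

\subsection{A local Poho\v{z}aev identity}

For $Y\in C_c^\infty(\R^N,\R^N)$ define a bounded quadratic form on $H^s$ by
\[
\mc B_Y(u):=\frac{C_{N,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}
\Big(\dv Y(x)+\dv Y(y)-(N+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big)dx\,dy
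\]
if $s<1$, and by $\mc B_Y(u):=\int\big(|\nabla u|^2\dv Y-2\nabla u\cdot DY\nabla u\big)$ if $s=1$.
This form is the usual tool for fractional Poho\v{z}aev identities; see \cite{DFW,CGT24}.
The bracket is bounded by $C|DY|_\infty$ and vanishes when $x,y\notin\supp Y$. Hence
\begin{equation}\label{Bloc}
|\mc B_Y(u)|\le C|DY|_\infty\int_{\supp Y}\en(u).
\end{equation}
Let $Y_R(x)=x\,\zeta(x/R)$, where $\zeta\in C_c^\infty$ equals $1$ on $B_1$. Then $|DY_R|_\infty$ does not depend on
$R$. By dominated convergence, for all $u\in H^s$ and $V\in L^1$,
\begin{equation}\label{YR}
\mc B_{Y_R}(u)\to(N-2s)[u]^2,\qquad \int V\dv Y_R\to N\int V\qquad\text{as }R\to\infty .
\end{equation}

\begin{Lemma}\label{l-loc}
If $u\in H^s$ solves \eqref{Pn}, then for every $Y\in C_c^\infty(\R^N,\R^N)$
\begin{equation}\label{stat}
\frac12\mc B_Y(u)=\int\Big(F_n(u)-\frac\lambda2u^2\Big)\dv Y+\beta\int u\dv(\phi Y).
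\end{equation}
If moreover $|u|_2^2\le m$, then, with $C_\phi:=\sqrt m\,|\dv(x\phi)|_2/N$,
\begin{equation}\label{Pohn}
\Big|\Phi_n(u)+\frac\lambda2|u|_2^2-\frac sN[u]^2\Big|\le C_\phi|\beta| .
\end{equation}
\end{Lemma}

\begin{proof}
If $u\in H^r$ with $0<r\le1$, then $f_n(u)\in H^r$, and so $u\in H^{r+2s}$. Iterating, $u\in H^{1+2s}$.
For $v\in C_c^\infty$, differentiate $[v\circ({\rm id}+\tau Y)^{-1}]^2$ at $\tau=0$, once directly and once after
changing variables. This gives $-2\langle v,Y\cdot\nabla v\rangle=\mc B_Y(v)$, which extends to $v\in H^{1+s}$ by
density. Testing \eqref{Pn} with $Y\cdot\nabla u$ and integrating by parts yields \eqref{stat}.
Taking $Y=Y_R$ and using \eqref{YR} yields \eqref{Pohn}.
\end{proof}

As in \cite{JL19}, the identity for a weak limit gives the Palais--Smale condition at negative levels.

\begin{Lemma}\label{l-PS}
Let $\psi\in C^2(\R)$ be nonnegative with $\psi'$ bounded, and let $E(u)=\Phi_n(u)+\psi(\int u\phi)$.
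Every critical point of $E$ on $\mc M$ solves \eqref{Pn} with $|\beta|\le|\psi'|_\infty$.
Moreover, $E|_{\mc M}$ satisfies the Palais--Smale condition at every level $c<-C_\phi|\psi'|_\infty$.
\end{Lemma}

\begin{proof}
The functionals $E$ and $|\cdot|_2^2$ are invariant under the isometries $u\mapsto\chi(\gamma)u\circ\gamma$ of $H^s$.
So their gradients at points of $X$ lie in $X$, and the first claim follows.

A Palais--Smale sequence $(u_i)$ is bounded by \eqref{coer}, and $E'(u_i)+\lambda_iu_i\to0$ in $H^{-s}$ for some
bounded sequence $(\lambda_i)$. We may assume that $\lambda_i\to\lambda$, $u_i\wto u$, and $u_i\to u$ in $L^p$.
Since $|f_n(t)|\le C_n|t|^{p-1}$, we have $f_n(u_i)\to f_n(u)$ in $L^{p'}\subset H^{-s}$ and $F_n(u_i)\to F_n(u)$ in $L^1$.
Thus $u$ solves \eqref{Pn} with $\beta=-\psi'(\int u\phi)$, and $\Phi_n(u)\le c$. By \eqref{Pohn},
$\frac\lambda2|u|_2^2\ge-c-C_\phi|\beta|>0$, so $\lambda>0$. Since $((-\Delta)^s+\lambda)u_i$ converges in $H^{-s}$,
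the sequence $(u_i)$ converges in $H^s$.
\end{proof}

\subsection{Minimax levels and location of critical points}

Let $\Sigma_j$ be the family of compact symmetric subsets of $\mc M$ with Krasnosel'ski\u\i\ genus at least $j$. For a
continuous functional $E$ put
\[
c_j(E):=\inf_{A\in\Sigma_j}\max_AE .
\]
We use three properties of the genus \cite{Ra}. Odd continuous maps do not decrease it. The sphere $\mathbb S^{j-1}$ has
genus $j$. Intersecting with a closed linear hyperplane lowers it by at most one.

\begin{Lemma}\label{l-locate}
Let $\Phi,\Psi$ be even functionals on $\mc M$ with locally Lipschitz gradients, and $0\le\Psi\le1$.
Let $c:=c_j(\Phi)\in\R$ and $\eps>0$. Suppose that $c_j(\Phi+\eps\Psi)>c$, and that $\Phi+\tau\Psi$ satisfies the
Palais--Smale condition at level $c$ for all $\tau\in[0,\eps]$. Then, for some $\tau\in[0,\eps)$, the functional
$\Phi+\tau\Psi$ has a critical point in $\supp\Psi$ at the level $c_j(\Phi+\tau\Psi)=c$.
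\end{Lemma}

\begin{proof}
The map $\tau\mapsto c_j(\Phi+\tau\Psi)$ is nondecreasing and $1$-Lipschitz. Let $\tau\in[0,\eps)$ be the largest number
at which it equals $c$. Put $E=\Phi+\tau\Psi$ and $Z=\supp\Psi$. Suppose that $E$ has no critical point in $Z$ at level $c$.
By the Palais--Smale condition there is $b\in(0,1)$ such that the gradient on $\mc M$ satisfies
$\|\nabla E(u)\|\ge b$ whenever $|E(u)-c|\le b$ and $\dist(u,Z)\le b$.

Let $\eta$ be the time-$b$ map of the flow of $-\nabla E/(1+\|\nabla E\|)$. It is odd and continuous, and it does not
increase $E$. Set $d=b^3/4$. We claim that
\[
E(u)\le c+d\ \text{ and }\ \eta(u)\in Z\quad\Longrightarrow\quad E(\eta(u))\le c-d .
\]
Otherwise the trajectory, whose speed is at most $1$, stays where $|E-c|\le d$ and $\dist(\cdot,Z)\le b$. Then $E$
drops along it by at least $b\cdot b^2/2=2d$, a contradiction.

Now let $0<d'\le d$, and take $A\in\Sigma_j$ with $\max_AE\le c+d'$. Then $\eta(A)\in\Sigma_j$, and the claim gives
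$E+d\Psi\le c+d'$ on $\eta(A)$. Hence $c_j(E+d\Psi)=c$, which contradicts the maximality of $\tau$.
\end{proof}

We call $A\in\Sigma_k$ \emph{admissible} if its elements are uniformly bounded and supported in a common ball.
On such a set $\Phi_n\to J_\nu$ uniformly. The next lemma is a quantitative form of a construction of
Berestycki and Lions \cite{BL}.

\begin{Lemma}\label{l-test}
If $\nu<\overline\mu$, there is $C>0$ such that, for all $k\ge1$ and $m\ge Ck^N$, some admissible $A\in\Sigma_k$
satisfies $\max_AJ_\nu<0$.
\end{Lemma}

\begin{proof}
Choose $t_0>0$ with $b:=F(t_0)>0$, and let $b':=\max_{[0,t_0]}|F|$. Let $\theta(x)$ be the truncation of
$\ell Q(x/|x|)$ to $[-1,1]$. The zero set of $Q$ is null, so we can fix $\ell$ such that the cone $\{|\theta|<1\}$ fills at
most the fraction $b/(4b')$ of each $B_R$. Note that $|\nabla\theta|\le C/|x|$.
For $R\ge4k$ and $a\in\mathbb S^{k-1}$ set
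\[
h_a(r)=\mathbf 1_{[2,R-1]}(r)\sgn\sum_{i=1}^ka_ir^{i-1},\qquad
\rho_a(r)=\frac12\int_{r-1}^{r+1}h_a,\qquad u_a(x)=t_0\,\rho_a(|x|)\,\theta(x).
\]
The map $a\mapsto h_a$ is odd and continuous into $L^2(\R)$. So $a\mapsto u_a$ is odd and continuous into $H^1\cap X$.

The function $h_a$ has at most $k+1$ jumps. Thus $\rho_a$, which is $1$-Lipschitz and supported in $[1,R]$, is locally
constant and equal to $\pm1$ on $[0,R]$ outside a set of length at most $5k$. It follows that
$|\nabla u_a|_2^2\le CkR^{N-1}$, and $[u_a]^2\le|u_a|_2^{2-2s}|\nabla u_a|_2^{2s}\le CR^N(k/R)^s$. Therefore
\[
\frac{J_\nu(u_a)}{|B_R|}\le C\Big(\frac kR\Big)^s-b+2b'\Big(\frac b{4b'}+\frac{5Nk}R\Big).
\]
This is negative for $R=Lk$, with $L$ large and independent of $k$. In particular $u_a\neq0$.
If $m\ge t_0^2|B_{Lk}|$, then $|u_a|_2^2\le m$. By \eqref{dil}, the set
$A=\{u_a^{(m)}\mid a\in\mathbb S^{k-1}\}$ has the required properties.
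\end{proof}

\section{The sublinear problem}\label{s-lim}

\subsection{Passage to the limit}

\begin{Proposition}\label{p-lim}
Fix $\phi\in X\cap C_c^\infty$. Along a sequence $n\to\infty$, let $u_n\in\mc M$ solve \eqref{Pn} with parameters
$\lambda_n,\beta_n$, where $\beta_n\to0$ and $\Phi_n(u_n)\to c<0$. Then a subsequence of $(\lambda_n,u_n)$ converges in
$\R\times H^s$ to some $(\lambda,u)$. The pair $(\lambda+\nu,u)$ is a Poho\v{z}aev solution of \eqref{P}, and $J_\nu(u)=c$.
\end{Proposition}

\begin{proof}
\textbf{Step 1.} \emph{The weak limit.}
The sequence $(u_n)$ is bounded in $H^s$ by \eqref{coer}. By \eqref{Pohn},
$\frac m2\lambda_n=\frac sN[u_n]^2-c+o(1)$, so we may assume $\lambda_n\to\lambda>0$. By \eqref{unif} and
Lemma \ref{l-inf}(i), $(u_n)$ is bounded in $L^\infty$. We may assume that $u_n\to u$ weakly, a.e., and in $L^p$.
Then $f_n(u_n)\to f(u)$ and $F_n(u_n)\to F(u)$ a.e., with uniform bounds. So $u\in L^\infty$, and
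$(-\Delta)^su+\lambda u=f(u)$ holds against test functions in $H^s\cap L^1$.

Since $F_n(u_n)^+\le C|u_n|^p$, we have $\int F_n(u_n)^+\to\int F(u)^+$. Thus \eqref{Pohn} gives
\begin{equation}\label{three}
\frac{N-2s}{2N}[u_n]^2+\frac{\lambda_n}2m+\int F_n(u_n)^-\ \longrightarrow\ \int F(u)^+ .
\end{equation}
By Fatou's lemma, $F(u)\in L^1$.

\textbf{Step 2.} \emph{The limit satisfies the Poho\v{z}aev identity.}
Let $v_n=u_n-u$. By the two equations, $(-\Delta)^sv_n$ is bounded in $L^\infty$. Hence
$\langle v_n,\zeta v_n\rangle\to0$ for every cut-off $\zeta\in C_c^\infty$, and \eqref{cut} gives $\int\zeta\,\en(v_n)\to0$.
By \eqref{Bloc}, $\mc B_Y(v_n)\to0$. Since $v_n\wto0$, it follows that $\mc B_Y(u_n)\to\mc B_Y(u)$.
So \eqref{stat} passes to the limit:
\[
\frac12\mc B_Y(u)=\int\Big(F(u)-\frac\lambda2u^2\Big)\dv Y\qquad\text{for all }Y\in C_c^\infty(\R^N,\R^N).
\]
By \eqref{YR},
\begin{equation}\label{threelim}
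\frac{N-2s}{2N}[u]^2+\frac\lambda2|u|_2^2+\int F(u)^-=\int F(u)^+ .
\end{equation}
This is \eqref{Poh} with $\mu=\lambda+\nu$.

\textbf{Step 3.} \emph{Strong convergence.}
Since $N\geq 2s$, each term on the left of \eqref{threelim} is at most the lower limit of the corresponding term in
\eqref{three}. The sums agree in the limit, so each term converges. As $\lambda>0$, we get $|u|_2^2=m$, and
$(\lambda+\nu,u)$ is a Poho\v{z}aev solution. We also get $\int F_n(u_n)\to\int F(u)$, and $[u_n]\to[u]$ if $N>2s$.

If $N=2s$, then (g1$'$) holds. Since $u_n\to u$ in $L^2\cap L^p$, Fatou's lemma, \eqref{unif} and
Lemma \ref{l-nehari}(i) give
\[
\limsup_n[u_n]^2=\limsup_n\int f_n(u_n)u_n-\lambda m\le\int f(u)u-\lambda m=[u]^2 .
\]
In both cases $u_n\to u$ in $H^s$ and $J_\nu(u)=c$.
\end{proof}

\subsection{The solutions do not collapse}

\begin{Theorem}\label{t-abs}
Suppose that some admissible $A\in\Sigma_k$ satisfies $\max_AJ_\nu<0$. Then \eqref{P} has $k$ distinct pairs
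$(\mu_j,\pm u_j)\in\R\times X$ of Poho\v{z}aev solutions, with
\[
c_j(\underline J_\nu)\le J_\nu(u_j)\le\max_AJ_\nu,\qquad j=1,\dots,k .
\]
\end{Theorem}

\begin{proof}
Let $c_{j,n}=c_j(\Phi_n)$. Then $-\infty<c_j(\underline J_\nu)\le c_{j,n}\le\max_AJ_\nu+o(1)$ for $j\le k$. Along a
subsequence, $c_{j,n}\to\bar c_j$, with $\bar c_1\le\dots\le\bar c_k\le\max_AJ_\nu<0$.
For large $n$, Lemmas \ref{l-PS} and \ref{l-locate} with $\Psi\equiv1$ show that $c_{j,n}$ is a critical value of
$\Phi_n|_{\mc M}$. By Proposition \ref{p-lim}, the set $\mc K_j$ of those $u\in\mc M$ which are Poho\v{z}aev solutions
with $J_\nu(u)=\bar c_j$ is nonempty. It remains to prove that \emph{$\mc K_j$ is infinite if $\bar c_j=\bar c_{j+1}$}.

Fix $\phi\in X\cap C_c^\infty$ and an even $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1=\zeta(0)$. Put
\[
\eps_n:=c_{j+1,n}-c_{j,n}+\frac1n\to0,\qquad \Psi_n(u):=\zeta\Big(\eps_n^{-1/2}\int u\phi\Big).
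\]
If $A'\in\Sigma_{j+1}$, then $\{u\in A'\mid\int u\phi=0\}$ belongs to $\Sigma_j$, and $\Psi_n=1$ on it. Therefore
\[
c_{j+1}(\Phi_n+\eps_n\Psi_n)\ge c_{j,n}+\eps_n>c_{j+1}(\Phi_n).
\]
For $\tau\in[0,\eps_n]$, the functional $\Phi_n+\tau\Psi_n$ has the form in Lemma \ref{l-PS}, with
$|\psi'|_\infty\le\eps_n^{1/2}|\zeta'|_\infty\to0$. So, for large $n$, it satisfies the Palais--Smale condition at level
$c_{j+1,n}$. Lemma \ref{l-locate} then gives solutions $u_n\in\mc M$ of \eqref{Pn} with
\[
|\beta_n|\le\eps_n^{1/2}|\zeta'|_\infty,\qquad |\Phi_n(u_n)-c_{j+1,n}|\le\eps_n,\qquad
\Big|\int u_n\phi\Big|\le\eps_n^{1/2}.
\]
By Proposition \ref{p-lim}, some $u\in\mc K_j$ satisfies $\int u\phi=0$.

Thus $X\cap C_c^\infty$ is the union of the subspaces $\{\phi\mid\int u\phi=0\}$ with $u\in\mc K_j$. Each of them is proper,
by density. A real vector space is not a finite union of proper subspaces, so $\mc K_j$ is infinite.
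\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mult}]
Part (i) follows from Lemma \ref{l-test}, Theorem \ref{t-abs} and \eqref{Poh}.

For (ii), fix $\nu'\in\R$. Let $X_k$ be the orthogonal complement of the first $k-1$ vectors of an orthonormal basis
of $X$. Then $\underline J_{\nu'}\ge-1$ on $\mc M\cap X_k$ for some $k$. Otherwise there would be $v_k\in\mc M\cap X_k$ with
$\underline J_{\nu'}(v_k)<-1$. They are bounded by \eqref{coer}, so $v_k\wto0$. Then $\int H_{\nu'}(v_k)\to0$ by \eqref{H}
and Lemma \ref{l-lions}, which is absurd. Every set in $\Sigma_k$ meets $X_k$, so $c_k(\underline J_{\nu'})\ge-1$.

Let $A$ be the intersection of $\mc S_m$ with a $k$-dimensional subspace of $X\cap C_c^\infty$. It is admissible.
Since $\sigma=-\infty$, we may choose $\nu\le\nu'$ with $\max_AJ_\nu<0$. From
$H_\nu(t)\le H_{\nu'}(t)+\frac{\nu'-\nu}2t^2$ and Theorem \ref{t-abs} we obtain a Poho\v{z}aev solution $u_k$ with
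\[
K(u_k)\ge c_k(\underline J_\nu)-\frac\nu2m\ge c_k(\underline J_{\nu'})-\frac{\nu'}2m\ge-1-\frac{\nu'}2m .
\]
Letting $\nu'\to-\infty$ gives solutions with $K\to+\infty$. Their multipliers tend to $-\infty$ by
Lemma \ref{l-nehari}(ii).
\end{proof}

\begin{Remark}
Except in its last sentence, the proof of (ii) uses (g3) only through the bound $g(t)t\le C|t|^p$ for $|t|\geq1$ and the
coercivity of $\underline J_\nu$. Given that bound, coercivity holds as soon as
$2C_{\rm GN}m^{2s/N}\limsup_{|t|\to\infty}G(t)/|t|^p<1$. So solutions with $K\to+\infty$ also exist in this
$L^2$-critical range, which includes the one allowed in \cite{MS}.
\end{Remark}

\section{Further existence results}\label{s-arb}

\subsection{Classes with large Faber--Krahn constant}

Let $N\ge4$, and write $x=(z_1,z_2,y)\in\mathbb C\times\mathbb C\times\R^{N-4}$. Let $X^0$ be the class of functions
invariant under all the maps $(z_1,z_2,y)\mapsto(e^{i\theta}z_1,e^{i\theta}z_2,y)$. For integers $d\ge1$ set
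\[
\gamma_d(z_1,z_2,y):=(e^{i\pi/d}z_1,z_2,y),\qquad X^d:=\{u\in X^0\mid u\circ\gamma_d=-u\}.
\]
All of these are symmetry classes, with $W=\{z_1=z_2=0\}$ and $Q={\rm Re}\,\big((z_1\overline{z_2})^d\big)$.
For $d\ge1$, the nonzero elements of $X^d$ are nonradial and change sign.

\begin{Lemma}\label{l-FK}
$\mc F(X^d)\to\infty$ as $d\to\infty$.
\end{Lemma}

\begin{proof}
Otherwise, after scaling, there are $v_d\in X^d$ along a sequence $d\to\infty$ with $|v_d|_2=1$, $|\{v_d\ne0\}|=1$ and
$[v_d]\le C$. By H\"older's inequality, $|v_d|_p\ge1$. Apply Lemma \ref{l-lions} in $X^0$. After translations along $W$,
which preserve $X^d$, a subsequence satisfies $v_d\wto v\ne0$. However, for every $\varphi\in L^2$ we have
$\int v_d\,(\varphi+\varphi\circ\gamma_d)=0$, and $\varphi\circ\gamma_d\to\varphi$ in $L^2$. Hence $v=0$, a contradiction.
\end{proof}

\subsection{Existence without growth assumptions}

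\begin{proof}[Proof of Theorem \ref{t-arb}]
Fix $\delta>0$, so small that $g$ is odd on $[-\delta,\delta]$ whenever oddness is assumed. Replace $g(t)$ by
$g(\max\{-\delta,\min\{t,\delta\}\})$. This does not affect Poho\v{z}aev solutions with $|u|_\infty\le\delta$, nor their
energy. The new $g$ satisfies (g0), (g1$'$), (g3) and $\sigma=-\infty$. Moreover, for some $C_0>0$,
\[
|g(t)|\le C_0,\qquad g(t)t\le C_0t^2 .
\]

Let $X$ be a symmetry class, and let $(\mu,u)\in\R\times X$ be a Poho\v{z}aev solution with $K(u)\le Em$, where $E\ge0$.
By \eqref{Poh}, $-\mu\le2E$. So Lemma \ref{l-inf}(ii), applied with $h=g(u)-\mu u$, gives
\begin{equation}\label{supE}
|u|_\infty^{4s/N}\le C(N,s)\,(C_0+2E)\,\frac{m^{2s/N}}{\mc F(X)} .
\end{equation}

Now let $X=H^s$, or let $X=X^d$ in case (i). By Propositions \ref{p-cc} and \ref{p-EL}, $K$ has a minimizer $u$ on
$\mc S_m\cap X$, and it is a Poho\v{z}aev solution. Given $a\in(0,1)$, rescale a near-optimizer for $\mc F(X)$ to obtain
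$v\in\mc S_m\cap X$ with
\[
|\{v\ne0\}|=\frac m{a^2},\qquad [v]^2\le2\mc F(X)\Big(\frac{a^2}m\Big)^{2s/N}m .
\]
Then $\int|G(v)|\le C_0|v|_1\le C_0m/a$. So we may take $E=\mc F(X)(a^2/m)^{2s/N}+C_0/a$ in \eqref{supE}, and
\begin{equation}\label{key}
|u|_\infty^{4s/N}\le C\Big(a^{4s/N}+\frac{m^{2s/N}}{a\,\mc F(X)}\Big)\qquad\text{for all }a\in(0,1),
\end{equation}
where $C$ depends only on $N$, $s$ and $C_0$.

(i) Fix $m$, and let $u_d$ be a minimizer in $X^d$, with multiplier $\mu_d$. In \eqref{key}, let first $d\to\infty$ and then
$a\to0$. By Lemma \ref{l-FK}, $|u_d|_\infty\to0$. Hence $u_d$ solves the original problem for large $d$. Since $\sigma=-\infty$,
\[
K(u_d)\ge m\inf_{0<|t|\le|u_d|_\infty}\frac{-G(t)}{t^2}\to+\infty ,
\]
and $\mu_d\to-\infty$ by Lemma \ref{l-nehari}(ii).

(ii) With $X=H^s$, \eqref{key} shows that $|u|_\infty\to0$ as $m\to0$, and $u$ has constant sign by \eqref{sign}.
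For the last assertion let $X$ be the radial class. Let $A_1$ be the intersection of $\mc S_1$ with a $k$-dimensional
subspace of $X\cap C_c^\infty$, and put $A=\{a\,v(\cdot/r)\mid v\in A_1\}$, where $a^2r^N=m$. This set is admissible, and
\[
\max_AK\le C_k\Big(\big(a^2/m\big)^{2s/N}+\frac1a\Big)m .
\]
Theorem \ref{t-abs}, with $\nu$ sufficiently negative, gives $k$ pairs of Poho\v{z}aev solutions with $K\le\max_AK$.
By \eqref{supE} they satisfy \eqref{key}, with a constant that now depends also on $k$. Choosing first $a$ and then $m$
small, they are all bounded by $\delta$.
\end{proof}

\end{document}
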